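# Adaptive Output-Feedback Boundary Control of Reaction-Diffusion PDEs with Unknown Variable Coefficients: Finite-Time Regulation and Input-to-State Stability

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct boundary controllers for one-dimensional parabolic PDEs whose diffusion, advection and reaction coefficients are unknown functions of space. The boundary conditions and the high-frequency gain, including its sign, are also unknown. No parameter bounds are given, and one scalar boundary signal is measured. The first controller brings the undisturbed state exactly to zero in any prescribed time $T$, with overshoot at most $\exp(C/T)$ for small $T$. The second is regulation-triggered. It gives input-to-state stability with a gain as close to linear as desired, and the undisturbed state vanishes after a time that does not depend on the initial condition. Without disturbances, both identify the transfer function exactly in time $T$. We also prove that no causal controller can improve the second result to a linear gain, or to a settling time common to all plants.

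## 1. Introduction

The coefficients of a diffusion process are seldom known, and its profile can seldom be measured. Adaptive control of parabolic PDEs has addressed these difficulties along three main lines:

i) designs with continuously updated estimates [17], which allow variable coefficients and boundary sensing and give asymptotic regulation,

ii) switching among countably many controllers [15], which gives asymptotic regulation for very large classes of plants, and

iii) triggered least-squares identification [10,12], which gives exponential regulation and exact estimates in finite time.

The closest work to ours is that of Karafyllis, Krstic and Chrysafi [12]. They consider the benchmark plant

$$u_t=pu_{xx}+\theta u,\qquad u(t,0)=0,\qquad u(t,1)=cU(t),\tag{1.1}$$

with a known constant $p>0$, unknown constants $\theta\in\mathbb R$, $c>0$, and measurement of the whole profile. Their main theorem gives $\|u[t]\|\le Me^{-\omega t}\|u_0\|$. It identifies $\theta$ in finite time when $u_0\ne0$, and $c$ when the input is not identically zero.

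Their method has been extended to PDE-ODE cascades [9,19], still with measured profile and finitely many unknown constants. Feng and Du [6] obtain asymptotic stabilization from boundary measurements when the only unknown is a gain of known sign. Disturbance-to-state estimates without parameter bounds are proved in [11] for a scalar ODE. For parabolic PDEs with known coefficients, finite-time stabilization is obtained in [3], and fixed-time stabilization is combined with input-to-state stability (ISS) in [22].

We strengthen the main theorem of [12] in four ways. All coefficients are unknown and may vary in space, and the sign of $c$ is unknown. One boundary measurement replaces the profile. The state reaches zero in finite time. Finally, disturbances are allowed in the equation, the actuator and the sensor. One would like a single controller that needs no prior information, settles in a prescribed time and has a linear ISS gain. We prove that no such controller exists, and construct controllers on both sides of the obstruction.

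The controllers predict the output by superposing time shifts of a recorded trajectory. This idea comes from Willems et al. [20]. Its use in regularized least-squares control with a zero terminal window is taken from data-driven predictive control [2,4], and López-Montero [16] has developed an infinite-dimensional version of [20] using harmonically exciting inputs. Here a single step input suffices, because a suitably chosen superposition cancels the unknown free response exactly (Lemma 3.2). Triggering on the size of the regulated signal is the idea of [10,12]. On/off inputs were used in [21] to identify a heat equation with unknown initial state.

Section 2 presents the controllers and the main results. Section 3 constructs the nominal input with which the controllers are compared. Section 4 gives two examples that prove the impossibility statements. Section 5 proves the stability theorems, and Section 6 concludes. Technical results are proved in the Appendix.

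**Notation.**

* $u[t]$ is the profile $u(t,\cdot)$, $u_0=u[0]$, and $\|\cdot\|$ is the norm of $L^2(0,1)$ or an operator norm.
* On an interval, $H_0^1$ has the norm $\|v\|_H=(\int\dot v^2)^{1/2}$. Its elements are extended by zero.
* $|f|_I$ is the supremum of $|f|$ over $I\cap[0,\infty)$, and $(f*g)(t)=\int_0^tf(s)g(t-s)\,ds$.
* $1_{t<T}$ equals $1$ if $t<T$ and $0$ otherwise.

## 2. The Adaptive Controllers

By a *plant* we mean a system

$$u_t=p(x)u_{xx}+q(x)u_x+\theta(x)u+d_1(t,x),\qquad t>0,\ x\in(0,1),\tag{2.1}$$

$$\alpha_0u(t,0)+\beta_0u_x(t,0)=0,\qquad \alpha_1u(t,1)+\beta_1u_x(t,1)=c\,(U(t)+d_2(t)),\tag{2.2}$$

$$y(t)=\mathcal Cu[t]+d_3(t).\tag{2.3}$$

Here $p\in C^2([0,1])$ is positive, $q\in C^1([0,1])$, $\theta\in C^0([0,1])$, $(\alpha_j,\beta_j)\ne(0,0)$ and $c\ne0$. The sensor $\mathcal Cu[t]$ is any one of

$$u_x(t,0)\ \ (\text{if }\beta_0=0),\qquad u(t,0)\ \ (\text{if }\beta_0\ne0),\qquad u(t,1)\ \ (\text{if }\beta_1\ne0).$$

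The controller knows none of these data, not even which sensor is used. For (1.1) the sensor is $u_x(t,0)$.

The disturbance $d=(d_1,d_2,d_3)$ is measurable, and $|d(t)|:=\|d_1[t]\|+|d_2(t)|+|d_3(t)|$ is locally bounded. Solutions are mild solutions in $C^0([0,\infty);L^2(0,1))$, with arbitrary $u_0\in L^2(0,1)$. We write $S(t)$ for the uncontrolled semigroup, $g$ for the impulse response and $G$ for its Laplace transform. Thus

$$y(t)=\mathcal CS(t)u_0+\big(g*(U+d_2)\big)(t)+\int_0^t\mathcal CS(t-s)d_1[s]\,ds+d_3(t).\tag{2.4}$$

Fix $T>0$ and put $h=T/11$. The controllers work in consecutive *cycles*. Within a cycle or a stage, time is counted from its beginning. Every cycle starts with $U=0$ on $[0,2h)$, and its *amplitude* is

$$\rho=\|y\|_{L^2(h,2h)}.$$

### 2.I. The Least-Squares Controller

A *record of height* $a>0$ is the output $\bar y$ on $[h,7h]$ produced, from an arbitrary initial state, by the input equal to $0$ on $[0,3h)$ and to $a$ on $[3h,7h)$. Define

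$$V=\{v\in H_0^1(0,3h):\ v=0\text{ on }[h,2h]\},$$

$$(Pv)(t)=\frac1a\int_0^{3h}\dot v(s)\,\bar y(3h+t-s)\,ds,\qquad v\in V,\ t\in[h,4h].\tag{2.5}$$

A *control stage* has length $4h$. We apply $U=0$ on $[0,2h)$ and store $\eta=y|_{[h,2h]}$. We then select $v\in V$ and apply $U=v$ on $[2h,4h)$. The selection uses the residual

$$J(v)=\left(\int_h^{2h}(Pv-\eta)^2dt+\int_{3h}^{4h}(Pv)^2dt\right)^{1/2}.\tag{2.6}$$

The part of $v$ on $[0,h]$ is never applied. It is a fictitious past input that accounts for the observed signal $\eta$.

A *learning cycle with gain* $R\in[1,\infty]$ has length $T$. If $\rho=0$, we take $v=0$ and $U=0$ throughout. Otherwise we make a record of height $a=\rho$ on $[0,7h]$, and follow it by a control stage in which

$$v\text{ is the minimizer of least norm of }J\text{ on }\{v\in V:\|v\|_H\le R\rho\}.\tag{2.7}$$

For finite $R$ this element exists and is unique, by convexity and weak compactness. We denote the minimum by $J_R$. If $R=\infty$ and no minimizer exists, we take $v=0$.

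The **periodic controller** repeats learning cycles with a fixed gain $R$.

### 2.II. The Event-Trigger

Choose $\ell:(0,\infty)\to[5,\infty)$, non-increasing on $(0,1]$, non-decreasing on $[1,\infty)$ and unbounded on both intervals, with

$$|\ell(s)-\ell(s')|\le|\ln(s/s')|.\tag{2.8}$$

An example is $\ell(s)=5+|\ln s|$. For $|k|\le4$ put $\gamma_k(s)=s\,\ell(s)^k$ and $\gamma_k(0)=0$. By (2.8), each $\gamma_k$ is continuous, increasing and unbounded.

Choose also an orthonormal basis $(\chi_k)$ of $H_0^1(0,h)$. Let $e_0,e_1,\dots$ be a concatenation of all finite words in the countable alphabet $\{0,\pm\chi_1,\pm\chi_2,\dots\}$. Every word occurs infinitely often in this sequence.

A *holding cycle* is a control stage alone. It uses the latest record, of height $a$, and takes

$$v=\operatorname*{argmin}_{w\in V}\big(J(w)^2+\ell(a)^{-2}\|w\|_H^2\big).\tag{2.9}$$

The dither $\frac{a}{\ell(a)}e_j(t-2h)$ is added to the input, where $j$ is the number of holding cycles completed since that record was made.

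The **triggered controller** is defined by three rules.

1. It starts with a preliminary learning cycle. If $\rho>0$, the gain is the least positive integer $R$ with $\ell(\max(1,J_R))\le R$. Such an integer exists because $J_R\le J(0)$.
2. The subsequent learning cycles are numbered $m=1,2,\dots$, and number $1$ follows immediately. Learning cycle $m$ has amplitude $a_m$ and, if $a_m>0$, gain $\ell(a_m)$.
3. After learning cycle $m$, cycles are holding cycles as long as their amplitudes satisfy
$$2^{-m}a_m<\rho<2a_m.\tag{2.10}$$
The first cycle that violates (2.10) becomes learning cycle $m+1$.

Both controllers compute the input from earlier outputs, and each cycle lasts at least $4h$. Hence the closed loop has a unique global solution and no Zeno behavior.

### 2.III. The Identifier

The controllers need no parameter estimates, but their first record provides them. Consider the linear equation

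$$y(t)=\int_0^hk(s)y(t-s)\,ds,\qquad t\in(2h,3h)\cup(4h,5h),\tag{2.11}$$

for $k\in L^2(0,h)$. The following result is proved in the Appendix.

**Proposition 2.1:** *Let $d=0$ and $u_0\ne0$. Then the first cycle has amplitude $\rho>0$, and (2.11) has a solution. For every solution $k$ and all $z$ of large real part,*

$$G(z)=\frac{z\int_0^he^{-zt}\Big(y(3h+t)-\int_0^hk(s)y(3h+t-s)\,ds\Big)dt}{\rho\,\Big(1-\int_0^he^{-zs}k(s)\,ds\Big)}.\tag{2.12}$$

For (1.1), $G(z)=c\,w/\sinh w$ with $w^2=(z-\theta)/p$. If $z_1>z_2$ are its two largest poles, then

$$p=\frac{z_1-z_2}{3\pi^2},\qquad\theta=z_1+p\pi^2,\qquad c=G(\theta).$$

All three parameters are therefore known exactly before time $T$, for every $u_0\neq0$. In the general class, different plants can share the same $G$, for instance through a change of the space variable.

### 2.IV. Main Results: Properties of the Closed Loop

**Theorem 2.2:** *For every plant and every $T>0$ there is $M\ge1$ such that the periodic controller with any gain $R\in[M,\infty]$ has the following properties, for all $u_0$ and $t\ge0$.*

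*(i) If $d=0$, then*
$$\|u[t]\|+|U(t)|\le M\,1_{t<T}\|u_0\|.\tag{2.13}$$

*(ii) If $R<\infty$, then for every $d$,*
$$\|u[t]\|+|U(t)|\le MR^2\big(1_{t<T}\|u_0\|+|d|_{[t-2T,t]}\big).\tag{2.14}$$

*For $T\le1$ one can take $M=\exp(C_0/T)$, where $C_0$ depends only on the plant.*

The choice $R=\infty$ requires no prior information. Thus one controller brings every undisturbed plant to rest at time $T$. In particular, the exponential estimate of [12] holds with every rate $\omega$. The order $\exp(C_0/T)$ cannot be improved even for the known heat equation [8].

Part (ii) needs prior information, since the finite gain must exceed $M$. The next theorem removes this requirement.

**Theorem 2.3:** *Fix the triggered controller. For every plant there are $M,T^*>0$ such that, for all $u_0$, $d$ and $t\ge0$,*

$$\|u[t]\|+|U(t)|\le M\gamma_4\big(1_{t<T^*}\|u_0\|+|d|_{[0,t]}\big).\tag{2.15}$$

*If $d=0$, the right-hand side can be replaced by $M\,1_{t<T^*}\|u_0\|$. If $|d(t)|\to0$, then $\|u[t]\|+|U(t)|\to0$.*

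The function $\gamma_4$ can be replaced by any prescribed continuous increasing $\gamma$ with $\gamma(0)=0$ and $\gamma(s)/s\to\infty$ at both $0$ and $\infty$. Indeed, let $f$ be the largest 1-Lipschitz minorant of $r\mapsto\inf_{|\ln s|\ge r}(\gamma(s)/s)^{1/4}$ on $[0,\infty)$. Then $\ell(s)=5+f(|\ln s|)$ is admissible, and $\gamma_4$ is at most a constant multiple of $\gamma$.

The last theorem concerns an arbitrary causal controller $y\mapsto U$ whose closed loops have unique global solutions with locally bounded input. We say that it *has gain $\gamma$* on a plant if $\gamma:[0,\infty)\to[0,\infty)$ is non-decreasing and $|U(t)|\le\gamma(|d|_{[0,t]})$ whenever $u_0=0$.

**Theorem 2.4:**

*(i) Consider the plants (1.1) with $p=1$, $\theta\in\mathbb R$, $c>0$. Suppose that for each of them the undisturbed closed-loop solutions are bounded, and $\sup_t\|u[t]\|\to0$ as $\|u_0\|\to0$. If the controller has gain $\gamma$ on even one of these plants, then*
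$$\limsup_{s\to0^+}\gamma(s)/s=\limsup_{s\to\infty}\gamma(s)/s=\infty.$$

*(ii) Consider the plants whose undisturbed equations are*
$$u_t=u_{xx}+\theta(x)u,\quad u(t,0)=0,\quad u_x(t,1)+\alpha_1u(t,1)=U(t),\quad y=u(t,1).\tag{2.16}$$
*Suppose that the controller has some gain on the plant with $\theta=0$, $\alpha_1=0$. Then for every $T>0$ some plant (2.16) has an undisturbed closed-loop solution with $u[T]\ne0$.*

Thus, for the class (2.1)–(2.3), no controller satisfies (2.15) with a linear gain, and none satisfies it with $T^*$ independent of the plant.

## 3. Construction of a Nominal Input

We use three classical properties of the plant. They are verified in the Appendix.

**Lemma 3.1:** *The function $g$ is locally integrable on $[0,\infty)$, and there is $K\ge1$ such that the following hold.*

*(P1) For $0\le t\le T$, $\ \|u[t]\|\le K(\|u_0\|+|U|_{[0,t)}+|d|_{[0,t]})$. The same bound holds for $|y(t)|$ if $t\ge h$ or $u_0=0$.*

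*(P2) If $U=0$ on $[0,h)$, then $\|u[h]\|\le K(\|y\|_{L^2(0,h)}+|d|_{[0,h]})$.*

*(P3) There is a linear map $\mathcal N:L^2(0,1)\to H_0^1(0,h)$ with $\|\mathcal N\|\le K$ such that $U=\mathcal Nu_0$ and $d=0$ give $u[h]=0$.*

*For $T\le1$ one can take $K=\exp(C_0/T)$, with $C_0$ depending only on the plant.*

From now on, $C$ denotes constants independent of the initial state, the disturbance and the gain $R$. In Lemmas 3.2, 5.1 and 5.2, all constants are bounded by polynomials in $K$ and $\sqrt h$.

**Lemma 3.2:** *Consider a record of height $a$ and a control stage with initial state $z$, with $|d|\le\delta$ during both. There is $v^\circ\in V$ with*

$$\|v^\circ\|_H\le C\|z\|,\qquad J(v^\circ)\le C\delta\,(1+\|z\|/a).\tag{3.1}$$

**Proof:** For $f\in L^2(0,1)$ put $\omega_f=-\mathcal Nf$. By (P3), this input takes the undisturbed plant from rest to $S(h)f$ at time $h$. Hence

$$\mathcal CS(t)f=(g*\omega_f)(t),\qquad t\ge h.\tag{3.2}$$

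Define
$$v^\circ(t)=\omega_z(t)+(\mathcal NS(2h)z)(t-2h).$$
Then $v^\circ\in V$ and $\|v^\circ\|_H\le C\|z\|$. From rest, this input produces the state $S(t)z$ on $[h,2h]$ and the zero state for $t\ge3h$. So $Y=g*v^\circ$ equals $\mathcal CS(t)z$ on $[h,2h]$ and vanishes for $t\ge3h$. By (P1), $|\eta-Y|\le K\delta$ on $[h,2h]$.

Let $\bar z$ be the initial state of the record. By (3.2) and (P1), on $[h,7h]$ we have
$$\bar y=g*\omega_{\bar z}+a\,g*1_{[3h,\infty)}+\varepsilon,\qquad|\varepsilon|\le K\delta.$$
Substitute these three terms in (2.5), with $v=v^\circ$ and $t\in[h,4h]$. The first gives
$$a^{-1}(\dot v^\circ*g*\omega_{\bar z})(3h+t)=a^{-1}(Y*\dot\omega_{\bar z})(3h+t)=0,$$
because $Y$ is supported in $[0,3h]$, $\dot\omega_{\bar z}$ is supported in $[0,h]$, and $3h+t\ge4h$. The second gives $Y(t)$. The third is bounded by $C\|v^\circ\|_H\delta/a$. This proves (3.1). ◁

## 4. Two Examples: Limits of Adaptation

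Both examples use sensor noise to make one plant imitate another. For earlier counterexamples in finite-gain adaptive control, see [18].

Let $\Sigma$ be a plant with impulse response $g$, on which the controller has gain $\gamma$. Let $(U,y)$ be an undisturbed closed-loop trajectory of another plant $\Sigma'$. By (2.4), it is also the closed-loop trajectory of $\Sigma$ for $u_0=0$, $d_1=d_2=0$ and $d_3=y-g*U$. In both examples $d_3$ is continuous, and therefore

$$|U(t)|\le\gamma(|d_3|_{[0,t]}).\tag{4.1}$$

**Example 4.1 (proof of Theorem 2.4(i)).** Suppose that one of the two upper limits is finite. Then, for some $L>0$,
$$\gamma(s)\le L(s+s_0)\qquad\text{for }0\le s<s_1,$$
where either $s_0=0<s_1<\infty$ or $0<s_0<s_1=\infty$. Choose $\sigma>0$ with $\int_0^\infty e^{-\sigma t}|g|\,dt\le1/(4L)$.

Let $\Sigma'$ be (1.1) with $p=1$, reaction coefficient $\pi^2+\sigma+1$ and high-frequency gain $c'$. Its impulse response is $c'(2\pi^2e^{(\sigma+1)t}+g_2(t))$. The function $e^{-\sigma t}g_2$ is integrable, since the second eigenvalue is $\sigma+1-3\pi^2$. Fix $c'>0$ so small that
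$$c'\int_0^\infty e^{-\sigma t}|g_2|\,dt\le\frac1{4L},\qquad16\pi^2c'L\le1.$$

Take $u_0=\zeta_0\sin(\pi x)/\pi$ with $s_0<\zeta_0<s_1$, and put $\zeta(t)=2\pi\int_0^1u(t,x)\sin(\pi x)\,dx$. Then
$$\zeta(0)=\zeta_0,\qquad\dot\zeta=(\sigma+1)\zeta+2\pi^2c'U,\qquad d_3=\zeta+(c'g_2-g)*U.$$

Write $[f]_t=\sup_{s\le t}e^{-\sigma s}|f(s)|$. Let $t_1\le\infty$ be the first time at which $|d_3|=s_1$. For $t<t_1$, (4.1) and the choices of $\sigma$, $c'$ give
$$[U]_t\le L(s_0+[d_3]_t),\qquad[d_3]_t\le[\zeta]_t+[U]_t/(2L).$$
Since $s_0\le[\zeta]_t$, we get $[d_3]_t\le3[\zeta]_t$ and $[U]_t\le4L[\zeta]_t$.

The function $\xi=e^{-\sigma t}\zeta$ therefore satisfies $\dot\xi\ge\xi-\frac12|\xi|_{[0,t]}$ almost everywhere on $[0,t_1)$. As long as the right-hand side is positive, $\xi$ increases, and then the right-hand side equals $\xi/2\ge\zeta_0/2$. By continuity, $\xi$ increases on all of $[0,t_1)$. On this interval, $\zeta(t)\ge\zeta_0e^{\sigma t}$ and $|d_3(t)|\le3\zeta(t)$.

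If $t_1=\infty$, the solution is unbounded. Otherwise $s_0=0$ and $\zeta(t_1)\ge s_1/3$, however small $\zeta_0$ is. Either way the hypothesis fails for $\Sigma'$. ◁

**Example 4.2 (proof of Theorem 2.4(ii)).** Let $\Sigma$ be (2.16) with $\theta=0$, $\alpha_1=0$. Put $\lambda_n=(n-\frac12)^2\pi^2$ and $\phi_n=\sqrt2\sin(\sqrt{\lambda_n}\,x)$, so that $g=2\sum e^{-\lambda_nt}$. Fix $N$ with $2\gamma(1)/\lambda_N\le1/4$.

We weaken the coupling of mode $N$ to the boundary by the classical double commutation method [7]. For $\tau>0$ put
$$I_n(x)=\int_0^x\phi_N\phi_n,\qquad\Theta=1+\tau I_N,\qquad\tilde\phi_n=\phi_n-\tau\phi_NI_n/\Theta.$$
Let $\Sigma'$ be (2.16) with $\theta=2(\ln\Theta)''$ and $\alpha_1=2\tau/(1+\tau)$. Differentiation shows that $\tilde\phi_n''+\theta\tilde\phi_n=-\lambda_n\tilde\phi_n$, that $\tilde\phi_n$ satisfies the homogeneous boundary conditions, and that
$$\int_0^x\tilde\phi_n\tilde\phi_k=\int_0^x\phi_n\phi_k-\tau I_nI_k/\Theta.$$

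The $\tilde\phi_n$ are complete, being the images of the $\phi_n$ under an invertible Volterra transformation. After normalization, their squared values at $x=1$ are $2$ for $n\ne N$ and $2\epsilon$ for $n=N$, where $\epsilon=1/(1+\tau)$. Hence $\Sigma'$ has impulse response $g-2(1-\epsilon)e^{-\lambda_Nt}$.

Start $\Sigma'$ from the multiple of $\tilde\phi_N$ with value $1/2$ at $x=1$. Then
$$d_3(t)=\tfrac12e^{-\lambda_Nt}-2(1-\epsilon)\int_0^te^{-\lambda_N(t-s)}U(s)\,ds.$$
While $|d_3|\le1$, (4.1) gives $|U|\le\gamma(1)$, and hence $|d_3|\le3/4$. By continuity, these bounds hold for all time. The contribution of mode $N$ to $y(T)$ is thus at least
$$\tfrac12e^{-\lambda_NT}-2\epsilon\gamma(1)/\lambda_N.$$
This is positive for large $\tau$, so $u[T]\ne0$. ◁

## 5. Proofs of the Stability Theorems

We need four auxiliary results. The first shows that a small residual forces a small final state.

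**Lemma 5.1:** *Suppose that $|d|\le\delta$ during a record of height $a$ and during a control stage. If any $v\in V$ is used in that stage, without dither, then*

$$\|u[4h]\|\le C\big(J(v)+\delta+\|v\|_H\,\delta/a\big).\tag{5.1}$$

**Proof:** Let $\bar u$ be the state during the record, and put
$$w[t]=\frac1a\int_0^{3h}\dot v(s)\,\bar u[3h+t-s]\,ds,\qquad0\le t\le4h.$$
By linearity and time invariance, $w$ is a solution of the plant. Its input is $\int_0^t\dot v=v(t)$, its disturbance is bounded by $C\|v\|_H\delta/a$, and its output on $[h,4h]$ is $Pv$.

The solution $u-w$ has zero input on $[h,4h)$ and output $\eta-Pv$ on $[h,2h]$. Applying (P2) on $[h,2h]$ and then (P1) bounds $\|u[4h]-w[4h]\|$ by the right-hand side of (5.1). The solution $w$ has zero input on $[3h,4h)$, so (P2) gives the same bound for $\|w[4h]\|$. ◁

By (P1), any cycle during which $|d|\le\delta$ satisfies

$$\rho+\sup_{0\le t\le2h}\|u[t]\|\le C(\|u[0]\|+\delta).\tag{5.2}$$

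**Lemma 5.2:** *There is a constant $R^*\ge1$ such that every learning cycle during which $|d|\le\delta$ has the following properties.*

*(a) $\|u[t]\|+|U(t)|\le C(\rho+\|v\|_H+\delta)$ on $[2h,T]$.*

*(b) If $\rho>0$ and $R<\infty$, then $\|u[T]\|\le C(J_R+R\delta)$.*

*(c) If $R^*\le R<\infty$, then $\|u[T]\|\le CR\delta$, and $J_R\le C\delta$ when $\rho>0$.*

*(d) If $\delta=0$, then $\|v\|_H\le R^*\rho$ for every $R\in[1,\infty]$, and $u[T]=0$ for $R\ge R^*$.*

**Proof:** By (P2), $\|u[2h]\|\le C(\rho+\delta)$. Then (P1) gives (a), and shows that $z=u[7h]$ satisfies $\|z\|\le C(\rho+\delta)$. If $\rho=0$, the remaining assertions follow from (a). Let $\rho>0$. Part (b) is Lemma 5.1.

If $\delta\le\rho$, then $\|z\|\le C\rho$. Lemma 3.2 gives $J(v^\circ)\le C\delta$ and $\|v^\circ\|_H\le R^*\rho$, which defines $R^*$. If $\delta>\rho$, then $J(0)\le C(\|z\|+\delta)\le C\delta$. In both cases $J_R\le C\delta$ for $R\ge R^*$, and (c) follows from (b).

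Let $\delta=0$. For $R<R^*$ the bound in (d) follows from the constraint. For $R\ge R^*$, the input $v^\circ$ is admissible and has zero residual. So the minimizer of least norm exists and satisfies $J(v)=0$ and $\|v\|_H\le R^*\rho$. Lemma 5.1 gives $u[T]=0$. ◁

Let $Be$ be the state reached at time $4h$ from rest, without disturbance, under the input $e(\cdot-2h)$. The operator $B:H_0^1(0,h)\to L^2(0,1)$ is compact, by (P1) and the Arzelà-Ascoli theorem.

**Lemma 5.3:** *Consider a holding cycle with initial state $z$, during which $|d|\le\delta$. Let $a$ be the height of its record and $R=\ell(a)$.*

*(a) $\|u[t]\|+|U(t)|\le C(Ra+\delta)$ on $[2h,4h]$.*

*(b) If $|d|\le\delta$ also during the record, $\delta\le a/R$ and $\|z\|\le a$, then $\|u[4h]\|\le Ca/R$.*

*(c) There is a linear operator $L:L^2(0,1)\to H_0^1(0,h)$, depending only on the plant and the record, with $\|L\|\le CR$ and*
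$$\big\|u[4h]-B\big(Lz+\tfrac aRe_j\big)\big\|\le CR\delta.$$

**Proof:** The minimizer in (2.9) is linear in $\eta$. Comparison with $w=0$ and (2.10) give $\|v\|_H\le R\|\eta\|_{L^2}=R\rho\le2Ra$. Now (P2) and (P1) give (a).

Under the assumptions of (b), comparison with $v^\circ$ gives
$$J(v)+\|v\|_H/R\le C(\delta+a/R)\le Ca/R.$$
Apply Lemma 5.1 and add the effect of the dither, which is at most $Ca/R$. This proves (b).

For (c), write $v(2h+\cdot)|_{[0,h]}=Q\eta$, where $\|Q\|\le R$. By (P1), $\eta$ differs from $\mathcal CS(\cdot)z$ by at most $K\delta$. By (P3), $S(4h)z=-B\mathcal NS(2h)z$. So (c) holds with $Lz=Q\,\mathcal CS(\cdot)z-\mathcal NS(2h)z$. ◁

The last auxiliary result explains the dither: it prevents a linear closed loop from staying indefinitely at a moderate amplitude. The proof is in the Appendix.

**Lemma 5.4:** *For every $A\ge1$ there is an integer $N\ge1$ with the following property. No linear operator $L:L^2(0,1)\to H_0^1(0,h)$ with $\|L\|\le A$ admits points $x_0,\dots,x_N$ such that*
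$$1/A\le\|x_j\|\le A\quad(0\le j\le N),\qquad\|x_{j+1}-B(Lx_j+e_j)\|\le1/N\quad(0\le j<N).$$

**Proof of Theorem 2.2:** Let $R\ge R^*$. If $d=0$, then (5.2) and Lemma 5.2(a),(d) give (2.13) on $[0,T]$, with $u[T]=0$. All later amplitudes and inputs vanish.

If $R<\infty$, then (5.2) and Lemma 5.2(a) give
$$\|u[t]\|+|U(t)|\le CR\big(\|u[iT]\|+|d|_{[iT,t]}\big),\qquad iT\le t<(i+1)T.$$
Here causality allows us to disregard $d$ after time $t$. For $i\ge1$, Lemma 5.2(c) gives $\|u[iT]\|\le CR\,|d|_{[(i-1)T,iT]}$. This proves (2.14).

All these constants, including $R^*$, are bounded by polynomials in $K$ and $\sqrt h$. The bound on $M$ follows from Lemma 3.1. ◁

**Proof of Theorem 2.3:** By causality it suffices to treat bounded disturbances. Let $\delta=\sup|d|$. Constants may now depend on $\ell$ and on $(e_j)$.

By (2.8), $|\ell(A\gamma_k(s))-\ell(s)|\le|\ln A|+4\ln\ell(s)$. Since $\ell\ge5$, the ratio $\ell(A\gamma_k(s))/\ell(s)$ lies between two positive constants for each fixed $A>0$. Thus, when $|j|,|k|,|j+k|\le4$,

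$$C_A^{-1}\gamma_{j+k}(s)\le\gamma_j(A\gamma_k(s))\le C_A\gamma_{j+k}(s).\tag{5.3}$$

Let $t_m$ be the instant $2h$ after the start of learning cycle $m$. If that cycle does not exist, put $t_m=\infty$; statements about $a_m$ are then void. Fix $R_1\ge R^*$, large enough for Claim 1, and choose $\Lambda\ge2$ such that $\ell\ge R_1$ outside
$$I=[1/\Lambda,\Lambda].$$
The gain can be too small only for amplitudes in $I$. The controller does not know this interval.

**Claim 1:** *Both $a_{m+1}$ and $\sup_{[t_m,t_{m+1})}(\|u[t]\|+|U(t)|)$ are at most $C(\gamma_1(a_m)+\delta)$. If $a_m>0$, $a_m\notin I$ and $\delta\le\gamma_{-2}(a_m)$, then $a_{m+1}\le a_m$.*

**Proof of Claim 1:** The first assertion follows from Lemmas 5.2(a), 5.3(a) and (5.2).

For the second, put $a=a_m$ and $R=\ell(a)\ge R_1$. By Lemma 5.2(c), the learning cycle ends with $\|u\|\le CR\delta\le Ca/R$. If $R_1$ exceeds this constant and the one in Lemma 5.3(b), induction shows that each following holding cycle ends with $\|u\|\le Ca/R\le a$. By (5.2), $a_{m+1}\le C'a/R$. These constants do not depend on $R_1$, so we may also require $R_1\ge C'$. ◁

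**Claim 2:** *For every $A\ge1$ there is $A'$ with the following property. If $\sigma\ge\delta$ and $a_m\le A\gamma_3(\sigma)$, then $a_k\le A'\gamma_3(\sigma)$ for $k\ge m$, and $\|u[t]\|+|U(t)|\le A'\gamma_4(\sigma)$ for $t\ge t_m$.*

**Proof of Claim 2:** If $\gamma_{-2}(a_k)\le\delta$, then (5.3) gives $a_k\le C\gamma_2(\sigma)$, and Claim 1 gives $a_{k+1}\le C\gamma_3(\sigma)$. Increase $A$ beyond the last constant. Together with the second part of Claim 1, this yields
$$a_{k+1}\le\max(a_k,A\gamma_3(\sigma))\qquad\text{whenever }a_k\notin I.$$

If $A\gamma_3(\sigma)<1/\Lambda$, the sequence never enters $I$ and stays below $A\gamma_3(\sigma)$. Otherwise $1\le A\Lambda\gamma_3(\sigma)$, and $a_k\in I$ implies
$$a_{k+1}\le C(\gamma_1(\Lambda)+\sigma)\le A'\gamma_3(\sigma)$$
for a suitable $A'\ge A$. The bound on $a_k$ follows by induction. Claim 1 and (5.3) then give the bound on the solution, after increasing $A'$. ◁

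In Claims 1 and 2, $\delta$ need only bound $|d|$ from the start of learning cycle $m$ onward.

**Claim 3:** *Let $\sigma=\|u_0\|+\delta$. Both $a_1$ and $\sup_{[0,t_1]}(\|u[t]\|+|U(t)|)$ are at most $C\gamma_1(\sigma)$. Moreover, $a_1\le C(1+\gamma_1(\delta))$.*

**Proof of Claim 3:** If the preliminary cycle has zero amplitude, use Lemma 5.2(a) and (5.2). Otherwise $J_R\le C\delta$ for all $R\ge R^*$, so the selected gain satisfies
$$R\le1+\max\big(R^*,\ell(\max(1,C\delta))\big)\le C\ell(\max(1,\delta))\le C\ell(\sigma).$$
Lemma 5.2(a) and (5.2) give the first assertion. The same inequalities give $R\delta\le C\gamma_1(\delta)$.

If the selected gain is at least $R^*$, then $J_R\le C\delta$. If it is smaller, then $\ell(\max(1,J_R))<R_1$, so $J_R\le\Lambda$. Lemma 5.2(b) and (5.2) give the second assertion. ◁

**Claim 4:** *For every $m\ge1$ and compact $I'\subset(0,\infty)$ there are $N$ and $\delta'\in(0,1]$ such that the following is impossible when $a_m\in I'$: the record of learning cycle $m$ is used in $N+1$ consecutive holding cycles, their dither symbols begin with $e_0,\dots,e_{N-1}$, and $|d|\le\delta'$ during these cycles and the one preceding them.*

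**Proof of Claim 4:** Let $z_0,\dots,z_N$ be the initial states of such cycles. Lemmas 5.2(a) and 5.3(a) give $\|z_j\|\le C(\gamma_1(a_m)+1)$. Conditions (2.10) and (5.2) give $2^{-m}a_m<C(\|z_j\|+\delta')$.

For small $\delta'$, the points $x_j=\ell(a_m)z_j/a_m$ and the operator of Lemma 5.3(c) therefore satisfy $1/A\le\|x_j\|\le A$ and $\|L\|\le A$. The constant $A$ depends on $m$ and $I'$, but not on $N$ or the record. Take $N$ from Lemma 5.4, and reduce $\delta'$ until $C\ell(a)^2\delta'/a\le1/N$ for all $a\in I'$. Lemma 5.3(c) then contradicts Lemma 5.4. ◁

**Claim 5:** *There are constants $A,T^*$ such that every solution has an index $m$ with $t_m\le T^*$ and $a_m\le A\gamma_3(\delta)$.*

**Proof of Claim 5:** Choose an integer $\nu$ with $2^\nu>\Lambda^2$. Let $\delta^*$ be the smallest of the numbers $\delta'$ given by Claim 4 for $I'=I$ and $m\le2\nu$. If $\delta>\delta^*$, Claim 3 shows that $m=1$ works.

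Let $\delta\le\delta^*$. Claim 3 gives $a_1\le C$. By Claim 2 with $\sigma=1$, all $a_m$ are then bounded by a constant $\bar a\ge1$.

Suppose that $m\ge\nu$ and $a_m,a_{m+1}\in I$. Since $2^{-m}a_m<1/\Lambda$, the trigger (2.10) forces $a_{m+1}\ge2a_m$. Hence $a_\nu,\dots,a_{2\nu}$ cannot all lie in $I$. By Claim 4, a learning cycle with $m\le2\nu$ and $a_m\in I$ is followed by another within a bounded time. It follows that, within a bounded time, there is a learning cycle $m\le2\nu$ with $a_m\notin I$.

If $a_m\le\delta$, we are done. Otherwise $\delta<a_m\le\bar a$ and $\ell(a_m)\ge R^*$. By Lemma 5.2(c) and (5.2), the next cycle has amplitude
$$\rho\le C\ell(a_m)\delta\le C\gamma_1(\delta).$$
For $\delta>0$, the last step uses $\ell(a_m)\le\max(\ell(\delta),\ell(\bar a))$.

If that next cycle is a learning cycle, then $a_{m+1}=\rho$ and the index $m+1$ works. If it is a holding cycle, then $a_m<2^{2\nu}\rho$ by (2.10), and the index $m$ works. ◁

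Claims 2 and 3 bound $\|u[t]\|+|U(t)|$ by $C\gamma_4(\|u_0\|+\delta)$ for all $t$. Claims 2 and 5 bound it by $C\gamma_4(\delta)$ for $t\ge T^*$. This proves (2.15).

Next let $d=0$. By Lemma 5.2(a),(d) and (5.2), the state and input in any learning cycle are bounded by a constant times the norm of its initial state. Holding cycles occur only when $a_m\in I$, since otherwise the learning cycle ends at the zero state. During them, the state and input are bounded by $C\gamma_1(a_m)\le Ca_m$. Only a bounded number of cycles precede $T^*$, so the linear estimate follows.

Finally, let $|d(t)|\to0$. If there were a last learning cycle $m$, then $a_m>0$. Since every word recurs arbitrarily late in $(e_j)$, this would contradict Claim 4 with $I'=\{a_m\}$. So the sequence $(a_m)$ is infinite, and it is bounded by Claims 2 and 3. Each step has $a_{m+1}\ge2a_m$ or $a_{m+1}\le2^{-m}a_m$, which forces $\liminf a_m=0$.

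Apply Claim 2 along a subsequence with $a_m\to0$. Take for $\delta$ the supremum of $|d|$ from the start of learning cycle $m$, and take $\sigma=a_m+\delta$. This gives $\|u[t]\|+|U(t)|\to0$. ◁

## 6. Concluding Remarks

An undisturbed plant (2.1)–(2.3) can be brought to rest in any prescribed time from one boundary measurement, without a model. With disturbances, ISS and a settling time independent of the initial state can still be had without prior information. The price is a slightly nonlinear gain and a plant-dependent settling time, and Theorem 2.4 shows that neither can be avoided for this class.

The proofs of Theorems 2.2 and 2.3 use only linearity, time invariance, a separable Hilbert state space and Lemma 3.1. They apply unchanged to any single-input, single-output system with these properties.

Two questions are left open. Example 4.2 uses a sensor at the actuated end, so it does not decide whether prescribed time and ISS are compatible in a smaller class such as (1.1). We have also not studied the discretization of (2.7) and (2.9), although Lemma 5.1 applies to approximate minimizers.

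## Appendix

**Proof of Lemma 3.1:** We use standard Sturm-Liouville theory [14], after the Liouville transformation. The spatial operator is self-adjoint for the weight $p^{-1}\exp(\int_0^x q/p)$. It has an orthonormal basis of eigenfunctions $\phi_n$, with simple eigenvalues $-\lambda_n$ satisfying

$$\lambda_1<\lambda_2<\cdots,\qquad\lambda_n=\kappa(n-n_0)^2+O(1),\qquad\kappa>0.\tag{A.1}$$

The modal equations are
$$\dot u_n=-\lambda_nu_n+b_n(U+d_2)+d_{1,n}.$$
The numbers $b_n$ and $c_n=\mathcal C\phi_n$ are fixed nonzero multiples of $\phi_n'$ at a Dirichlet end, or of $\phi_n$ at a non-Dirichlet end. They never vanish, by uniqueness for ODEs. The eigenfunction asymptotics then give $C^{-1}\le|b_n|,|c_n|\le Cn$.

*(P1).* The boundary input contributes at most $C|U+d_2|_{[0,t)}/n$ to $u_n(t)$. This is square summable, which gives continuity of the state and the state estimate. By the Cauchy-Schwarz inequality, $|\mathcal CS(t)z|\le Ct^{-3/4}\|z\|$ for $0<t\le T$.

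For $t>0$ we have $g(t)=\sum b_nc_ne^{-\lambda_nt}$. For the sensor at $x=1$, both $b_n$ and $c_n$ are bounded, so $g=O(t^{-1/2})$ near zero. For a sensor at $x=0$, $G$ is a constant divided by the characteristic function of the Sturm-Liouville problem. The standard asymptotics of that function give $|G(z)|\le C|z|^{1/2}\exp(-|z|^{1/2}/C)$ in a right half-plane, so $g$ is continuous on $[0,\infty)$. The output estimates now follow from (2.4). All these constants are uniform for $T\le1$.

For (P2) and (P3) we use the following theorem of Fattorini and Russell [5], with the dependence on $\tau$ given in [1]. *If a strictly increasing real sequence has the asymptotics (A.1), there is $C$ such that, for every $\tau>0$, there are $\psi_n\in L^2(0,\tau)$ with*

$$\int_0^\tau\psi_n(t)e^{-\lambda_kt}dt=\delta_{nk},\qquad\|\psi_n\|_{L^2}\le\exp\big(C(n+1+1/\tau)\big).\tag{A.2}$$

The usual restrictions to positive exponents and small $\tau$ are removed by shifting the sequence and extending by zero. We apply the theorem after adjoining $\lambda_0=\lambda_1-1$.

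*(P2).* By (P1) we may subtract the response to $d$ from rest, and so assume $d=0$. With $\tau=h/2$,
$$c_nu_n(h)=e^{-\lambda_nh/2}\int_0^{h/2}\psi_n(t)\,y(h/2+t)\,dt.$$
The sum $\sum e^{-\lambda_nh/2}\|\psi_n\|_{L^2}$ is finite. For $h\le1$, completing the square in $n$ bounds it by $\exp(C/h)$.

*(P3).* Take $\tau=h$, and for $n\ge1$ put
$$\Psi_n(t)=(\lambda_n-\lambda_0)\int_0^te^{\lambda_0(t-s)}\psi_n(s)\,ds.$$
Orthogonality of $\psi_n$ to $e^{-\lambda_0t}$ gives $\Psi_n\in H_0^1(0,h)$. Integration by parts gives $\int_0^h\Psi_ne^{-\lambda_kt}dt=\delta_{nk}$ for $k\ge1$. For $z=\sum z_n\phi_n$ define
$$(\mathcal Nz)(t)=-\sum_{n\ge1}e^{-\lambda_nh}z_nb_n^{-1}\Psi_n(h-t).$$
By (A.2) the series converges in $H_0^1(0,h)$, and $\|\mathcal N\|\le\exp(C/h)$ for $h\le1$. The modal equations give $u[h]=0$. ◁

**Proof of Proposition 2.1:** If $\rho=0$, then (P2) gives $S(2h)u_0=0$, and hence $u_0=0$. So $\rho>0$.

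Let $Y=\mathcal CS(\cdot)u_0$ and $W=g*1$, with $W=0$ for negative times. On $[h,7h]$ we have $y=Y+\rho W(\cdot-3h)$. For $t>0$, each of $Y$ and $W$ is an affine function plus a series in the exponentials $e^{-\lambda_nt}$ with polynomially bounded coefficients. Both are therefore analytic for $t>0$.

Use (A.2) with $\tau=h/2$ to define
$$k_1(s)=\sum_{n\ge1}e^{-\lambda_nh/2}\psi_n(h/2-s),\qquad0<s<h/2.$$
Then $\int k_1(s)e^{\lambda_ns}ds=1$ for all $n\geq1$. Choose $k_2\in L^2(0,h/2)$ with $\int k_2=1$ and $\int sk_2(s)\,ds=0$, and extend both functions by zero. The kernel $k=k_1+k_2-k_1*k_2$ reproduces $1$, $t$ and every $e^{-\lambda_nt}$ for $t>h$. It therefore solves (2.11).

Now let $k$ be any solution of (2.11), extended by zero. The function $Y-k*Y$ is analytic on $(h,\infty)$ and vanishes on $(2h,3h)$, so it vanishes on $(h,\infty)$. Consequently,
$$y(3h+t)-\int_0^hk(s)y(3h+t-s)\,ds=\rho\,(W-k*W)(t),\qquad0\le t\le4h.$$
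By (2.11), $W-k*W$ vanishes on $(h,2h)$, and by analyticity on $(h,\infty)$. Its Laplace transform is $\big(1-\int_0^he^{-zs}k(s)\,ds\big)G(z)/z$. This gives (2.12). ◁

**Proof of Lemma 5.4:** Suppose that an operator $L_N$ and points $x_j^N$ exist for every $N$. By separability and compactness of $B$, we can pass to a subsequence such that $L_Nx$ converges weakly to $Lx$ for every $x$, and $x_1^N$ converges in norm.

If $x_j^N\to x_j$ in norm, then $L_Nx_j^N\to Lx_j$ weakly, so $x_{j+1}^N$ converges in norm. By induction we obtain an infinite sequence with
$$x_{j+1}=Fx_j+Be_j,\qquad1/A\le\|x_j\|\le A\qquad(j\ge1),$$
where $F=BL$ is compact. We complexify the spaces and use the spectral theory of compact operators [13].

Suppose first that the spectrum of $F$ contains a point $\mu$ with $|\mu|=1$. Then there is a nonzero continuous functional $\psi$ with $\psi F=\mu\psi$. Since $F=BL$, we have $\psi B\ne0$, so $\psi B\chi_k\ne0$ for some $k$.

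For each $n$ there are signs $s_1,\dots,s_n$ with $|\sum_is_i\mu^{n-i}|\ge\sqrt n$, because the mean square of this sum over all choices of signs is $n$. At an occurrence of the word $s_1\chi_k,\dots,s_n\chi_k$ starting at an index $j\ge1$,
$$\psi x_{j+n}-\mu^n\psi x_j=(\psi B\chi_k)\sum_{i=1}^ns_i\mu^{n-i}.$$
For large $n$ this contradicts the upper bound on $\|x_j\|$.

Otherwise the spectrum misses the unit circle. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for its parts inside and outside the circle. If a word of $2n$ zeros starts at an index $j\ge1$, then
$$x_{j+n}=F^n\Pi_-x_j+\big(F|_{\operatorname{ran}\Pi_+}\big)^{-n}\Pi_+x_{j+2n}.$$
Both terms tend to zero as $n\to\infty$, uniformly in $j$. This contradicts the lower bound on $\|x_{j+n}\|$. ◁
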